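\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{theorem}{{\bf THEOREM}}[section]
\newtheorem{lemma}[theorem]{{\bf LEMMA}}
\newtheorem{proposition}[theorem]{{\bf PROPOSITION}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\bp}{\bar\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{CLASSICAL ENSEMBLES FOR THE WDW EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a pointwise form of Carroll's converse to exact uncertainty for the
Wheeler-DeWitt equation. On a closed Riemannian 3-manifold, every smooth solution of
the momentum constraint is the mean of four smooth solutions of the full vacuum
constraints with the same metric, and four is optimal. Applied to $\delta S/\delta h$,
this exhibits the quantum potential, in any ordering, as the mean energy of a momentum
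fluctuation whose samples are all classical Einstein data. When $2\Lambda>{}^3R$, the
sign of the quantum potential governs whether expanding and contracting data must be
mixed.
\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION}

Below, SE stands for the Schr\"odinger equation and WDW for the Wheeler-DeWitt
equation. Carroll \cite{ca} argued that the quantum potential of either one can be
expressed through momentum fluctuations. For WDW his statement is an identity between
formal integrals over superspace. We replace it by a theorem that holds at each metric
and at each point of space, and in which the fluctuating momenta obey the classical
constraints exactly. Sections 2 and 3 give the background and the main statements,
Sections 4 and 5 the proofs, and Sections 6 and 7 some consequences.

\section{FLUCTUATIONS AND THE SE}

Hall and Reginatto \cite{hr} take the momentum of an ensemble with density $P$ to be
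$\nabla S+f$, where $f$ has mean $\overline f=0$. Their axioms force
$\overline{f\cdot f}=(\hbar^2/4)|\nabla\log P|^2$, and the SE for
$\psi=\sqrt P e^{iS/\hbar}$ follows. Budiyono and Rohrlich \cite{br} realize this
variance by an explicit random multiple of $\nabla\log P$. The converse in
\cite[Theorem 2.1]{ca} rests on the integration by parts
\begin{equation}\label{se}
\int PQ\,dx=\frac{\hbar^2}{8m}\int\frac{|\nabla P|^2}{P}\,dx,\qquad
Q=-\frac{\hbar^2}{2m}\frac{\Delta\sqrt P}{\sqrt P},
\end{equation}
which equates the mean of the quantum potential with a multiple of the Fisher
information.

For the SE the integral cannot be removed. Suppose that $P>0$ is smooth on
$\mathbb R^3$ and that $Q=\overline{f\cdot f}/2m$ at every point. Then $\sqrt P$ is
superharmonic. The maximum principle gives $\sqrt P\ge c/|x|$ for $|x|\ge1$, with
$c>0$, so $P$ is not integrable. This argument uses the positivity of the kinetic
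energy, which gravity does not share.

\section{WDW}

Let $\Sigma$ be a closed connected 3-manifold with a smooth Riemannian metric $h$. We
move indices with $h$ and divide all densities by $\sqrt h$. On the bundle $\mathbb S$
of symmetric 2-tensors the DeWitt kinetic energy is $G(p)=G(p,p)$, where
\begin{equation}
G(p,p')=\ip{p}{p'}-\tfrac12\tr p\,\tr p'=\ip{\hat p}{p'},\qquad
\hat p=p-\tfrac12(\tr p)h .
\end{equation}
This form has signature $(5,1)$. We call $p$ \emph{timelike} if $G(p)<0$. A timelike
$p$ is \emph{expanding} if $\tr p<0$ and \emph{contracting} if $\tr p>0$. The vacuum
constraints on the ADM momentum $\pi$ are
\begin{equation}\label{con}
\dv\pi=0,\qquad G(\pi)+V=0,\qquad V=2\Lambda-{}^3R .
\end{equation}
A smooth solution is initial data for a vacuum spacetime, with extrinsic curvature
$\hat\pi$ (cf. \cite{cg}).

Put $\psi=\sqrt Pe^{iS/\hbar}$ in the WDW equation and the diffeomorphism constraint,
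and let $\bp=\delta S/\delta h$. One obtains
\begin{equation}\label{qhj}
\dv\bp=0,\qquad G(\bp)+V+Q=0 .
\end{equation}
The quantum potential $Q$ collects all remaining real terms, and its form depends on
the ordering and the regularization (cf. \cite{ps,ss}). Our only assumption on $\psi$ is
that $\bp$ is a smooth tensor field satisfying \eqref{qhj} at the metric considered.

Hall, Kumar and Reginatto \cite{hkr} obtained WDW by adding a fluctuation $f$ to $\bp$
(cf. also \cite{ha,hb}). Yang \cite{ya} has recently reached the same Fisher term from a
relative entropy. The converse in \cite[Theorems 3.1 and 5.2]{ca} is the analogue of
\eqref{se} for one ordering. It assumes a translation invariant measure on the space of
fields, and no nonzero $\sigma$-finite Borel measure has this property \cite{fe}.
Moreover, in these works the individual momenta $\bp+f$ are not required to satisfy the
classical Hamiltonian constraint.

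We ask for more. Given $\bp$ and $V$, a \emph{classical ensemble} is a random smooth
section $f$ of $\mathbb S$ such that each $f(x)$ is integrable with mean zero and,
almost surely,
\begin{equation}\label{ens}
\dv f=0,\qquad G(\bp+f)+V=0\quad\text{on }\Sigma .
\end{equation}
Put $Q=-G(\bp)-V$, in agreement with \eqref{qhj}. Then \eqref{ens} gives
$G(f)=Q-2G(\bp,f)$. Hence every classical ensemble satisfies
\begin{equation}\label{main}
\overline{G(f)}(x)=Q(x)\qquad\text{for all }x\in\Sigma .
\end{equation}
The difficulty is to show that classical ensembles exist.

\begin{theorem}\label{A}
Let $\bp$ be any smooth section of $\mathbb S$ and $V$ any smooth function. There are
smooth solutions $f_1,\dots,f_4$ of \eqref{ens} with $f_1+f_2+f_3+f_4=0$. In particular,
every smooth divergence free $\bp$ is the arithmetic mean of four smooth solutions of
\eqref{con} with the same metric, and
\[
Q=\tfrac14\big(G(f_1)+G(f_2)+G(f_3)+G(f_4)\big)\quad\text{on }\Sigma .
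\]
The number four is optimal: on a flat torus with $\Lambda>0$ there is a smooth divergence
free $\bp$ that is not a convex combination of three solutions of \eqref{con}.
\end{theorem}

The fluctuations constructed for this theorem are large, and they mix expanding with
contracting data. Suppose that $V>0$. Then each solution $\bp+f$ of \eqref{ens} is
timelike, so it is expanding everywhere or contracting everywhere, and we can ask when
one type is enough.

\begin{theorem}\label{B}
Let $\bp$ and $V$ be smooth, with $V>0$.
\begin{enumerate}
\item If $Q<0$ at some point, then in every classical ensemble both expanding and
contracting data have positive probability.
\item If $\bp$ is expanding and $Q>0$ everywhere, then for each $\eps>0$ there are smooth
solutions $f_1,\dots,f_{12}$ of \eqref{ens} with zero sum such that every $\bp+f_a$ is
expanding and
\[
|G(f_a)-Q|<\eps,\qquad |G(\bp,f_a)|<\eps\quad\text{on }\Sigma .
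\]
\end{enumerate}
\end{theorem}

In (2) the fluctuations are essentially as small as possible. The form
\[
G^+(p)=G(p)-2G(\bp,p)^2/G(\bp)
\]
is positive definite and dominates $G$. By \eqref{main} every classical ensemble has
$\overline{G^+(f)}\ge Q$, and (2) attains this bound to any accuracy. So these ensembles
can be made to shrink to the classical momentum as $Q\to0$.

It is well known that short gravitational waves imitate a positive energy density
(cf. \cite{bu}). For the constraints, Touati \cite{to} obtained null dust data as weak
limits of vacuum data whose metrics oscillate. Here the metric is fixed, the mean is
exact, and $Q$ may have either sign. We know of no earlier determination of the convex
hull of the solutions of \eqref{con} at a fixed metric.

\section{SOME CONVEX INTEGRATION}

In this section we construct H\"older continuous fluctuations. The method is the
corrugation of Nash and Kuiper \cite{na,ku} (cf. also \cite{gr}), with mollification as in
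\cite{cds} and a divergence corrector as in \cite{ds}. We write $\|\cdot\|_k$ and
$\|\cdot\|_\beta$ for the $C^k$ and $C^\beta$ norms, $\odot$ for the symmetrized
product, and $DX$ for the symmetric part of $\nabla X$. Divergences of continuous fields
are taken in the weak sense.

\subsection{ALGEBRA}
For a covector $\xi\ne0$ let $T_\xi=\{w:w\xi=0\}$, the space of symmetric forms on the
plane $\xi^\perp$. Its orthogonal complement consists of the tensors $\xi\odot y$, and
these are exactly the tensors that vanish on $\xi^\perp$. For $w\in T_\xi$ we have
$G(w)=|w^\circ|^2$, where $w^\circ$ is the trace free part of $w$ on that plane. So the
metric $h_\xi$ of the plane is a null vector of $G$, and it cannot be $G$-orthogonal to a
timelike vector. Since $G(m,h_\xi)$ is the trace of $\hat m$ on $\xi^\perp$,
\begin{equation}\label{plane}
m\ \text{timelike}\ \Longrightarrow\ \hat m\ \text{has nonzero trace on every plane}.
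\end{equation}

Given a smooth timelike field $m$, put
\[
H=\{w:G(m,w)=0\},\qquad E_\xi=H\cap T_\xi .
\]
The bundle $H$ has rank 5, and $G$ is positive definite on it. Since $h_\xi\notin H$,
the map $w\mapsto w^\circ$ is an isometry from $(E_\xi,G)$ onto the two-dimensional space
of trace free forms on $\xi^\perp$. Counting dimensions shows that $w\mapsto w\xi$ maps
$H$ onto all covectors.

Fix an orthonormal frame $e_1,e_2,e_3$ defined on all of $\Sigma$ up to a common sign.
One exists because $T\Sigma\otimes\det T\Sigma$ is orientable, has second
Stiefel-Whitney class $w_2+w_1^2=0$ by Wu's formula \cite{ms}, and is therefore trivial.
The products $e_i\odot e_j$ are globally defined. For $(i,j,k)$ cyclic and
$\zeta\in\mathbb C$, let $\iota_k\zeta$ be the element of $E_{e_k}$ with trace free part
\[
\operatorname{Re}\zeta\,(e_i\odot e_i-e_j\odot e_j)/\sqrt2
+\operatorname{Im}\zeta\,\sqrt2\,e_i\odot e_j .
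\]
Then $G(\iota_k\zeta)=|\zeta|^2$.

All oscillations will use the smooth family of loops
\[
\Gamma(b,\theta)=r\,\frac{1+i\tau\cos\theta}{1-i\tau\cos\theta},\qquad
r=\sqrt{1+b^2},\qquad \tau=\frac{b\sqrt{3r+1}}{(1+r)^{3/2}},\qquad b\in\mathbb R .
\]
One checks that $1+\tau^2=4r^2/(1+r)^2$. The mean of $(1-i\tau\cos\theta)^{-1}$ over a
period is $(1+\tau^2)^{-1/2}$. Hence
\begin{equation}\label{loop}
\Gamma(0,\theta)=1,\qquad|\Gamma|^2=1+b^2,\qquad
\frac1{2\pi}\int_0^{2\pi}\Gamma\,d\theta=1 .
\end{equation}

\subsection{DIVERGENCE FREE WAVES}
The first lemma is standard. Its hypothesis is the Legendre-Hadamard condition for
$-\dv\Pi D$. Its conclusions come from G\aa rding's inequality, the Fredholm
alternative, and the Schauder and $L^p$ estimates (cf. \cite{gm}). The case $\Pi=1$ is
the splitting of Berger and Ebin \cite{be}.

\begin{lemma}\label{ell}
Let $0<\gamma<1$, and let $\Pi$ be a $C^\gamma$ field of orthogonal projections on
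$\mathbb S^d$, the sum of $d$ copies of $\mathbb S$. Assume that
$\Pi(\xi\odot y_1,\dots,\xi\odot y_d)\neq0$ whenever $\xi\ne0$ and $y\ne0$. Then
$\mathcal K=\{X\in W^{1,2}:\Pi DX=0\}$ is a finite-dimensional subspace of
$C^{1,\gamma}$. If $F\in C^\gamma$ is $L^2$-orthogonal to $D\mathcal K$, then
\[
\dv(\Pi DX-F)=0
\]
has a unique solution $X\perp\mathcal K$, and $\|X\|_{C^{1,\gamma}}\le C\|F\|_\gamma$. If
$\Pi$ and $F$ are smooth, then so are $X$ and the elements of $\mathcal K$, and
$\|X\|_{W^{k+2,4}}\le C_k\|\dv F\|_{W^{k,4}}$.
\end{lemma}

By \eqref{plane}, $\hat m$ is never of the form $\xi\odot y$. So the lemma applies to the
orthogonal projection $\Pi_H$ onto $H=\hat m^\perp$. Every smooth section $F$ of $H$ is
orthogonal to $D\mathcal K$. Putting $\mathcal RF=\Pi_HDX$ and using Sobolev embedding,
we get a smooth section of $H$ with
\begin{equation}\label{corr}
\dv\mathcal RF=\dv F,\qquad\|\mathcal RF\|_k\le C\|\dv F\|_k\quad(k=0,1).
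\end{equation}

\begin{lemma}\label{wave}
Let $U\subset\Sigma$ be open, and let $\phi$ be smooth near $\overline U$ with
$d\phi\ne0$. Let $W(x,\theta)\in E_{d\phi(x)}$ be smooth, compactly supported in
$x\in U$, and $2\pi$-periodic with mean zero in $\theta$. Put $M=\|W\|_3$. For each
$\lambda\ge1$ there is a smooth divergence free section $w$ of $H$ such that
\[
\|w-W(\cdot,\lambda\phi)\|_0\le\frac{CM}\lambda,\qquad\|w\|_1\le CM\lambda,\qquad
\Big|\int\ip Yw\Big|\le\frac{CM}{\lambda^\beta}\|Y\|_\beta
\]
for all $0<\beta\le1$ and $Y\in C^\beta$. The constant does not depend on $W$ or
$\lambda$.
\end{lemma}

\begin{proof}
Apply a smooth right inverse of the map $H\ni w\mapsto w\,d\phi$ to the mean zero
$\theta$-primitive of $-\dv_xW$. This gives $W'(x,\theta)\in H$ with
$(\partial_\theta W')d\phi=-\dv_xW$ and $\|W'\|_2\le CM$. Put
$F=(W+W'/\lambda)(\cdot,\lambda\phi)$. Since $W\,d\phi=0$,
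\[
\dv F=\lambda^{-1}(\dv_xW')(\cdot,\lambda\phi).
\]
Thus $\|\dv F\|_0\le CM/\lambda$ and $\|\dv F\|_1\le CM$. By \eqref{corr},
$w=F-\mathcal RF$ satisfies the first two estimates.

For $\beta=1$ the third follows from the first and one integration by parts along
$\nabla\phi/|\nabla\phi|^2$, using a periodic $\theta$-primitive of $W$. For $\beta<1$,
mollify $Y$ at scale $1/\lambda$ and use $\|w\|_0\le CM$ on the remainder.
\end{proof}

\subsection{FLUCTUATIONS OF PRESCRIBED ENERGY}
We begin with an approximate construction in which several fields share one phase.

\begin{lemma}\label{first}
Fix $k\in\{1,2,3\}$. Let $m_1,m_2$ be smooth timelike fields, with bundles $H^j$ and
$E^j_\xi$. Let $L_j:\Sigma\times\mathbb C\to E^j_{e_k}$ be smooth real linear bundle
maps. For every $\eta>0$ there are a smooth $u:\Sigma\to\mathbb C$ with $|u|=1$ and
smooth divergence free sections $z_j^*$ of $H^j$ with $\|z^*_j-L_ju\|_0<\eta$.
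\end{lemma}

\begin{proof}
Let $0<\kappa<1$. Cover $\Sigma$ by open sets $U_1,\dots,U_n$ with functions $\phi_l$
whose differentials are nonzero and make an angle less than $\kappa$ with $\pm e_k$. As
$\dim\Sigma=3$, we may refine the cover so that no point lies in more than four of the
sets. Choose $\chi_l\in C_c^\infty(U_l)$ with $\sum\chi_l^2=1$. Starting from
$u_0=\kappa$, define
\[
u_l=u_{l-1}\Gamma(b_l,\lambda_l\phi_l),\qquad
b_l=\chi_l\sqrt{1-\kappa^2}/|u_{l-1}| .
\]
By \eqref{loop}, $|u_l|^2=|u_{l-1}|^2+(1-\kappa^2)\chi_l^2$. So $u=u_n$ has modulus one.

The loop $\Delta_l=u_{l-1}(\Gamma(b_l,\theta)-1)$ has mean zero and modulus at most 2. It
is supported in $U_l$ and does not involve $\lambda_l$. Let $W_{jl}$ be the
$G$-orthogonal projection of $L_j\Delta_l$ onto $E^j_{d\phi_l}$. Then
$|W_{jl}-L_j\Delta_l|\le C\kappa$, with $C$ independent of the cover and of $\kappa$.
Choose $\lambda_1,\dots,\lambda_n$ in turn so large that Lemma \ref{wave} gives
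divergence free fields $w_{jl}$ within $\kappa/n$ of $W_{jl}(\cdot,\lambda_l\phi_l)$.
Then $z_j^*=\sum_lw_{jl}$ is within $(4C+1)\kappa$ of $L_j(u-\kappa)$. Now take $\kappa$
small.
\end{proof}

Next we make the energy exact. The limit is rough, and the roughness will remove the
cokernel of the linearized problem in Section 5.

\begin{proposition}\label{hold}
Let $m$ be smooth and timelike, let $\rho>0$ be smooth, and fix $k$ and $\eps>0$. There
is $\eta>0$ with the following property. Suppose that $|u|=1$ and that a smooth
divergence free section $z^*$ of $H$ satisfies $\|z^*-\sqrt\rho\,\iota_ku\|_0<\eta$. Then
for every $\beta\in(0,1]$ there is a H\"older continuous divergence free section $z$ of
$H$ with
\[
G(z)=\rho,\qquad\|z-\sqrt\rho\,\iota_ku\|_0<\eps,
\]
for which the following holds.

$(\bigstar_\beta)$ If $N\hat z+N'\hat m+Y=DX$, with $N,N'$ continuous functions,
$Y\in C^\beta$ and $X\in C^1$, then $N=0$.
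\end{proposition}

\begin{proof}
Let $\mathcal C$ be the circle bundle $\{\sqrt\rho\,\iota_k\zeta:|\zeta|=1\}$. Fix a cover
$U_1,\dots,U_n$, functions $\phi_l$ with $d\phi_l$ close in direction to $\pm e_k$, and
$\eps_0\in(0,\eps)$, so that the following holds over each $\overline U_l$. If
$z\in H$ is within $2\eps_0$ of $\mathcal C$, then its $G$-orthogonal projection $p$
onto $E_{d\phi_l}$ has $G(p)\ge\rho/2$. Orient $E_{d\phi_l}$ by its projection to
$E_{e_k}$, and regard it as a complex line with norm $\sqrt G$. Fix
$\chi_l\in C_c^\infty(U_l)$ with $\sum\chi_l^2=1$. The constants $C$ below depend only on
$h,m,\rho$ and these choices.

\emph{One step.} Let $z$ be a smooth section of $H$ within $\eps_0$ of $\mathcal C$, and
let $b$ be smooth with $0\le b\le1$. Suppose that $\|z\|_1,\|b\|_1\le\mu$, where $\mu$ is
large. Mollify both at scale $\mu^{-2}$ and project the first back to $H$. The resulting
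$\tilde z,\tilde b$ are within $C/\mu$ of $z,b$, and their $C^j$ norms are at most
$C\mu^{2j}$ for $0\le j\le3$. Let $p$ be the projection of $\tilde z$ onto $E_{d\phi_l}$,
and set
\[
W=\Big(\Gamma\big(\chi_l\tilde b/\sqrt{G(p)},\theta\big)-1\Big)p .
\]
By \eqref{loop} this loop has mean zero, $|W|\le C|\tilde b|$, and
\[
G(\tilde z+W)=G(\tilde z-p)+G(p+W)=G(\tilde z)+\chi_l^2\tilde b^2 .
\]
The chain rule gives $\|W\|_3\le C\mu^6$. Lemma \ref{wave} with $\lambda=\mu^{7/\beta}$
now gives a smooth divergence free section $w$ of $H$ with
\begin{equation}\label{step}
\begin{gathered}
\|w\|_0\le C(\|b\|_0+\mu^{-1}),\qquad
\|G(z+w)-G(z)-\chi_l^2b^2\|_0\le C\mu^{-1},\\
\Big|\int\ip Yw\Big|\le C\mu^{-1}\|Y\|_\beta,\qquad
\|z+w\|_1\le\mu^A,\qquad A=7+7/\beta .
\end{gathered}
\end{equation}

\emph{One stage.} Perform the steps $l=1,\dots,n$ with the same $b$ and with parameters
$\mu,\mu^A,\dots,\mu^{A^{n-1}}$. This is allowed as long as the fields stay within
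$\eps_0$ of $\mathcal C$. The total increment satisfies \eqref{step} with $\chi_l^2$
replaced by 1 and $A$ replaced by $B=A^n$.

\emph{Iteration.} Choose $\delta_0>0$ small, then $\eta\le\delta_0$ small compared with
$\delta_0$, and put $z_0=\sqrt{1-\delta_0}\,z^*$. Finally choose
$\mu_0\ge\max(\|z_0\|_1,4/\delta_0)$ large, and define
\[
\mu_{q+1}=\mu_q^{2B},\qquad\delta_{q+1}=1/\mu_q .
\]
Then $\delta_q\ge1/\mu_q$ and $\delta_{q+1}\le\delta_q/4$. We construct smooth divergence
free sections $z_q$ of $H$ with
\begin{equation}\label{ind}
\|z_q\|_1\le\mu_q,\qquad\tfrac12\delta_q\rho\le\rho-G(z_q)\le2\delta_q\rho .
\end{equation}
This holds for $q=0$ by the choice of $\eta$. Given $z_q$, let
$b=\big((1-\delta_{q+1})\rho-G(z_q)\big)^{1/2}$. Then
$\delta_q\rho/4\le b^2\le2\delta_q\rho\le1$, and so
$\|b\|_1\le C\mu_q\delta_q^{-1/2}\le\mu_q^2$. A stage with $\mu=\mu_q^2$ produces
$z_{q+1}$ with $\|z_{q+1}\|_1\le\mu_{q+1}$ and
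\[
\rho-G(z_{q+1})=\delta_{q+1}\rho+O(\mu_q^{-2}).
\]
This gives \eqref{ind} for $q+1$.

Each step of stage $q$ has size at most $C\delta_q^{1/2}$. So every field that occurs is
within $C\delta_0^{1/2}$ of $\sqrt\rho\,\iota_ku$. We take $\delta_0$ so small that this is
less than $\eps_0$, which justifies all the steps inductively. Note that $\delta_0$ and
$\eta$ do not depend on $u$, $z^*$ or $\beta$.

For $q\ge1$ the difference $z_{q+1}-z_q$ has $C^0$ norm at most $C\mu_{q-1}^{-1/2}$ and
$C^1$ norm at most $2\mu_{q-1}^{4B^2}$. By interpolation its $C^\alpha$ norm is at most
$C\mu_{q-1}^{-1/8}$ for $\alpha=1/(16B^2)$. Hence $z_q\to z$ in $C^\alpha$. The limit is
divergence free, and $G(z)=\rho$.

\emph{Proof of $(\bigstar_\beta)$.} The field $v_q=z-z_q$ is a divergence free section of
$H$. By \eqref{ind} and \eqref{step},
\[
2G(z,v_q)=\rho-G(z_q)+G(v_q)\ge\tfrac12\delta_q\rho,\qquad
\Big|\int\ip Y{v_q}\Big|\le C\delta_q^2\|Y\|_\beta
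\]
for all $Y\in C^\beta$. Suppose that $N\not\equiv0$, and choose a smooth $\chi$ such that
$\chi N\ge0$ and $\chi N\not\equiv0$. Pair the equation in $(\bigstar_\beta)$ with
$\chi v_q$. Since $G(m,v_q)=0$ and $\int\ip{D(\chi X)}{v_q}=0$,
\[
\int\chi N\,G(z,v_q)=-\int\ip{d\chi\odot X+\chi Y}{v_q}.
\]
The left side is at least a fixed positive multiple of $\delta_q$, while the right side
is $O(\delta_q^2)$. This is impossible as $q\to\infty$.
\end{proof}

\section{SMOOTH ENSEMBLES}

\subsection{REMOVING THE ROUGHNESS}
We now perturb a H\"older ensemble to a smooth one without changing its mean. For a
single solution, related ellipticity and kernel conditions appear in the thin sandwich
theorem of Bartnik and Fodor \cite{bf}. Here several solutions are coupled through
their sum.

\begin{proposition}\label{smooth}
Let $\bp$ and $V$ be smooth. Let $f_1^0,\dots,f_s^0$ be $C^\alpha$ solutions of
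\eqref{ens} with zero sum, and put $K_a=\widehat{\bp+f_a^0}$. Assume the following.
\begin{enumerate}
\item[(E)] On each tangent plane the restrictions of $K_1,\dots,K_s$ are all nonzero and
are not all proportional.
\item[(K)] If $N_1,\dots,N_s$ are continuous and each $N_aK_a-N_sK_s$ has the form $DX_a$
with $X_a\in C^1$, then all $N_a$ vanish.
\end{enumerate}
Then there are smooth solutions $f_1,\dots,f_s$ of \eqref{ens} with zero sum, as close to
the $f_a^0$ in $C^0$ as we wish.
\end{proposition}

\begin{proof}
Eliminate $f_s=-\sum_{a<s}f_a$, and regard $f=(f_a)_{a<s}$ as a section of
$\mathbb S^{s-1}$. For $1\le a\le s$ let $\Phi_a(f)=\frac12(G(\bp+f_a)+V)$, and let
$\nu_a(f)$ be its gradient along the fibre. Writing $\nu_a^0=\nu_a(f^0)$, we have
\[
\sum_{a=1}^sN_a\nu^0_a=(N_aK_a-N_sK_s)_{a<s}.
\]
If this equals $(\xi\odot y_a)_{a<s}$ with $\xi\neq0$, then all the $N_aK_a$ agree on
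$\xi^\perp$. By (E) this forces $N=0$, and then $y=0$. So the $\nu_a^0$ are linearly
independent, and the projection $\Pi$ onto their orthogonal complement satisfies the
hypothesis of Lemma \ref{ell}. Fix $0<\gamma<\alpha$. By (K), $\Pi DX=0$ implies $DX=0$.
Therefore
\begin{equation}\label{solve}
\text{for each }F\in C^\gamma,\quad\dv(\Pi DX-F)=0\ \text{ is solvable, with }DX\text{
unique}.
\end{equation}

Let $\mathcal Z=\{DX:X\in C^{1,\gamma}\}$. Lemma \ref{ell}, applied to the identity, gives
a bounded projection $\mathcal P$ of $C^\gamma$ onto $\mathcal Z$ whose kernel consists of
the divergence free fields. For $\sigma\in C^\gamma(\mathbb S^{s-1})$, $Z\in\mathcal Z$ and
$N\in C^\gamma(\Sigma,\mathbb R^s)$, put
\[
f=\sigma+Z+\sum_aN_a\nu_a(\sigma),\qquad
\mathcal F(\sigma,Z,N)=(\mathcal Pf,\Phi(f))\in\mathcal Z\times C^\gamma(\Sigma,\mathbb R^s).
\]
This is a continuous polynomial map of Banach spaces, and it vanishes at $(f^0,0,0)$. Its
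derivative there with respect to $(Z,N)$ is
\[
(Z,N)\longmapsto\big(\mathcal Pv,(\ip{\nu_a^0}v)_a\big),\qquad v=Z+\sum_aN_a\nu_a^0 .
\]
Prescribing the second component is the same as prescribing $(1-\Pi)v$. Since
$\Pi v=\Pi Z$, the first component then prescribes $\mathcal P\Pi Z$. By \eqref{solve}
this determines a unique $Z$, and then $(1-\Pi)v$ determines a unique $N$. So the
derivative is an isomorphism. The implicit function theorem solves $\mathcal F=0$ for
each $\sigma$ near $f^0$, with $(Z,N)\to0$ as $\sigma\to f^0$. Because $\gamma<\alpha$, we
can take $\sigma$ smooth.

It remains to show that $f$ is smooth. Write $Z=DX$. The Gram matrix of the
$\nu_a(\sigma)$ is uniformly invertible, so the pointwise equations $\Phi(f)=0$ determine
the small vector $N(x)$ as a smooth function of $x$ and $Z(x)$. Thus
$f=\mathcal A(x,DX)$ with $\mathcal A$ smooth. The derivative $\partial\mathcal A/\partial Z$
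is the projection onto the common kernel of the $d\Phi_a(f)$ along the span of the
$\nu_a(\sigma)$. It is uniformly close to $\Pi$ when $\sigma$ is close to $f^0$. Hence
$X\in C^{1,\gamma}$ is a weak solution of
\[
\dv\mathcal A(x,DX)=0,
\]
a smooth system satisfying the Legendre-Hadamard condition. The Schauder estimates,
applied to difference quotients and then repeatedly, give $X\in C^\infty$
(cf. \cite{gm}). So $f$ is smooth.
\end{proof}

\begin{lemma}\label{pairs}
Let $m_1,\dots,m_J$ be smooth timelike fields, where $J\ge2$. Let $z_j$ be a section of
$H^j$ satisfying $(\bigstar_1)$ with respect to $m_j$. Suppose also that
$z_1,\dots,z_{J-1}\in C^\beta$ and that $z_J$ satisfies $(\bigstar_\beta)$. Then the $2J$
fields $K_{j\pm}=\hat m_j\pm\hat z_j$ satisfy (K).
\end{lemma}

\begin{proof}
Under the hypothesis of (K), the difference of any two of the fields $N_{j\pm}K_{j\pm}$
has the form $DX$. For the two fields with the same $j$ this reads
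\[
(N_{j+}+N_{j-})\hat z_j+(N_{j+}-N_{j-})\hat m_j=DX .
\]
By $(\bigstar_1)$ we get $N_{j-}=-N_{j+}$. Then $2N_{j+}\hat m_j=DX$, so
$\Pi_{H^j}DX=0$. By Lemma \ref{ell}, $X$ is smooth, and hence so is $N_{j+}$.

For $j<J$ we also have
\[
N_{J+}\hat z_J+N_{J+}\hat m_J-N_{j+}K_{j+}=DX'
\]
for some $X'\in C^1$. The last term on the left lies in $C^\beta$, so $(\bigstar_\beta)$
gives $N_{J+}=0$. Now $(\bigstar_1)$ for $z_j$ gives $N_{j+}=0$.
\end{proof}

Proposition \ref{hold} can always meet these hypotheses. We construct $z_1,\dots,z_{J-1}$
with $\beta=1$, and then $z_J$ with $\beta$ equal to the least of their H\"older
exponents. Note that $(\bigstar_\beta)$ implies $(\bigstar_1)$.

\subsection{PROOF OF THEOREM \ref{A}}
For a large constant $c$ put
\[
m_1=\bp+ch,\qquad m_2=\bp-ch,\qquad\rho_j=-V-G(m_j)=\tfrac32c^2+O(c).
\]
The $m_j$ are timelike and the $\rho_j$ are positive. Apply Lemma \ref{first} with $k=3$,
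\[
L_1\zeta=\sqrt{\rho_1}\,\iota_3^1\zeta,\qquad L_2\zeta=\sqrt{\rho_2}\,\iota_3^2(i\zeta),
\]
where the superscript refers to $m_j$. Then apply Proposition \ref{hold}, with $\eps=1$,
to $u$ and to $iu$. We obtain divergence free H\"older sections $z_j$ of $H^j$ with
$G(z_j)=\rho_j$ and $\|z_j-L_ju\|_0<1$, satisfying the hypotheses of Lemma \ref{pairs}.
The four fields
\[
ch+z_1,\qquad ch-z_1,\qquad-ch+z_2,\qquad-ch-z_2
\]
have zero sum. They solve \eqref{ens}, since $G(m_j\pm z_j)=G(m_j)+\rho_j=-V$. Condition
(K) holds by Lemma \ref{pairs}.

We check (E). At each point, after a rotation of $e_1,e_2$ depending on $u$, the four
tensors $K_a/c$ are within $O(1/c)$ of
\begin{equation}\label{model}
-\tfrac12h\pm\omega,\qquad\tfrac12h\pm\omega',
\end{equation}
where $\omega$ and $\omega'$ are the quadratic forms $\frac{\sqrt3}2(x_1^2-x_2^2)$ and
$\sqrt3\,x_1x_2$. The error is uniform in $x$ and $u$.

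A form on $\mathbb R^3$ that vanishes on a plane has middle eigenvalue zero. The tensors
\eqref{model} have middle eigenvalue $\mp\frac12$, so none of them vanishes on a plane.
Suppose that all four were proportional on some plane. Then $\omega$ and $\omega'$ would
be multiples of $h$ there. As both have middle eigenvalue zero, both would vanish on that
plane. But $\omega$ vanishes only on the planes $x_1=\pm x_2$, and $\omega'$ only on
$x_1=0$ and $x_2=0$. So \eqref{model} satisfies (E). The set of planes is compact, so (E)
is an open condition, and it holds for the $K_a$ when $c$ is large. Proposition
\ref{smooth} now gives the four smooth fields. The formula for $Q$ is \eqref{main}.

For optimality take the flat torus $(\mathbb R/2\pi\mathbb Z)^3$ with $\Lambda=\frac12$, so
that $V=1$. (Other $\Lambda>0$ follow by scaling the momenta.) The field
\[
\bp=-(\cos x_2+\cos x_3)\,dx_1^2-(\cos x_1+\cos x_3)\,dx_2^2-(\cos x_1+\cos x_2)\,dx_3^2
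\]
is divergence free. Suppose that $\bp=\sum t_a\pi_a$ is a convex combination of solutions
of \eqref{con}, with all $t_a>0$. Each $\pi_a$ is everywhere expanding or everywhere
contracting.

At the origin $\bp=-2h$ is expanding, so some $\pi_a$, say $\pi_1$, is expanding. If it
were the only one, then at the origin
\[
t_1\pi_1=\bp+\sum_{a\ne1}t_a(-\pi_a)
\]
would be a sum of expanding vectors. The reverse triangle inequality for $\sqrt{-G}$ would
give $t_1\ge\sqrt{-G(-2h)}=\sqrt6$, which is false. So at least two of the $\pi_a$ are
expanding. Where all three cosines equal $-1$ we have $\bp=2h$, and the same argument shows
that at least two are contracting. \qed

\subsection{PROOF OF THEOREM \ref{B}}
(1) At each point, the set of expanding $p$ with $G(p)\le-V$ is closed and convex, being
the region above one sheet of a hyperboloid. If almost all samples $\bp+f$ are expanding,
then their mean $\bp$ lies in this set, so $Q\ge0$ everywhere. The same holds if almost all
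are contracting.

(2) Take $m=\bp$ and $\rho=Q$. For each $k=1,2,3$ apply Lemma \ref{first} with
$m_1=m_2=\bp$, $L_1\zeta=\sqrt Q\,\iota_k\zeta$ and $L_2\zeta=\sqrt Q\,\iota_k(i\zeta)$, and
call the resulting phase $u_k$. Proposition \ref{hold} gives six divergence free H\"older
sections $z_j$ of $H$ with $G(z_j)=Q$, satisfying the hypotheses of Lemma \ref{pairs}.
They are as close as we wish to the six fields $\sqrt Q\,\iota_ku_k$ and
$\sqrt Q\,\iota_k(iu_k)$.

The twelve fields $\pm z_j$ solve \eqref{ens}, have zero sum, and satisfy (K). Each
$\bp\pm z_j$ is timelike. It is expanding because $G(\bp\pm z_j,\bp)=G(\bp)<0$. By
\eqref{plane}, none of the $K_{j\pm}$ vanishes on a plane.

To complete (E) we show that $E_{e_1}+E_{e_2}+E_{e_3}=H$. Put $K=\hat{\bp}$, and let $F$ be
orthogonal to this sum. Then for each $k$ there is a number $c_k$ with $F=c_kK$ on
$e_k^\perp$. Comparing diagonal entries gives $(c_i-c_j)K_{kk}=0$ whenever $i,j,k$ are
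distinct. By \eqref{plane} at most one $K_{kk}$ vanishes. So $c_1=c_2=c_3$ and $F$ is a
multiple of $K$, which proves the claim.

The six model fields therefore span $H$, and they do so uniformly in $x$ and in the values
of the $u_k$. So the $z_j$ span $H$ if the approximation is close enough. Then the
$K_{j\pm}$ span $\mathbb S$, and their restrictions to a plane cannot all be proportional.
Proposition \ref{smooth} gives smooth $f_a$ arbitrarily close to the $\pm z_j$. These have
the stated properties, since $G(z_j)=Q$ and $G(\bp,z_j)=0$. \qed

\section{ENSEMBLES AND FISHER INFORMATION}

We can now state the converse to exact uncertainty on the whole space $\mathcal M$ of smooth
metrics on $\Sigma$. All spaces of fields carry the $C^\infty$ topology, in which they are
Polish. No invariance or differentiability is required of the law of the metric.

\begin{theorem}\label{C}
Let $\mathbb P$ be any Borel probability measure on $\mathcal M$. Let $h\mapsto\bp(h)$ be a
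Borel map to smooth fields satisfying \eqref{qhj}. Then there is a random pair $(h,\pi)$
such that:
\begin{enumerate}
\item $h$ has law $\mathbb P$, and almost surely $(h,\pi)$ is a smooth solution of
\eqref{con};
\item given $h$, the momentum $\pi$ takes at most four values and has mean $\bp(h)$;
\item given $h$, the fluctuation $f=\pi-\bp(h)$ satisfies $\overline{G(f)}(x)=Q(h;x)$ for
every $x\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set of $(h,f_1,\dots,f_4)$ such that the $f_a$ solve \eqref{ens} and have zero sum is
Borel. By Theorem \ref{A} it projects onto $\mathcal M$. The Jankov-von Neumann theorem
\cite[Theorem 18.1]{ke} gives a universally measurable selection $h\mapsto(f_a(h))_a$, and
this agrees $\mathbb P$-almost everywhere with a Borel map. Let $a$ be uniform on
$\{1,2,3,4\}$ and independent of $h$, and put $\pi=\bp(h)+f_a(h)$. Then (1) and (2) hold,
and (3) is \eqref{main}.
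\end{proof}

Multiply (3) by a lapse and integrate over $\Sigma$ and $\mathcal M$, assuming that the
integrals converge. This gives the equality of mean quantum potential and mean fluctuation
energy asserted in \cite{ca}. If one also grants the formal integration by parts used there,
with its ordering, the common value is the Fisher term of \cite{hkr}. Our proof needs no
such step.

Suppose that $Q$ depends only on $P$, as it does in the ordering of \cite{hkr}. Then by (3)
the strength of the fluctuation depends only on $P$, as exact uncertainty requires, although
its law also depends on $S$. If one prefers a law that is independent of $S$, apply Theorem
\ref{A} with $\bp=0$ and with $-Q$ in place of $V$. This gives four smooth divergence free
fields with zero sum and $G(f_a)=Q$ for each $a$. Added to $\delta S/\delta h$, they satisfy
the momentum constraint exactly and the Hamiltonian constraint in the mean. In neither
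construction do we claim the rank one covariance of \cite{hkr}.

\section{MATTER AND OTHER FORMS OF WDW}

A change of ordering or regularization changes only the expression for $Q$ in \eqref{qhj},
so the theorems above are unaffected. Minimally coupled scalar fields, as in \cite{ps} and
\cite[Section 6]{ca}, are covered as well. Hold the matter fields and their momenta fixed.
Their energy density is then added to $V$, and their momentum density becomes a source for
$\dv\bp$. Theorems \ref{A} and \ref{B} make no assumption on $\dv\bp$, and the $f_a$ are
divergence free. So each $\bp+f_a$ solves the constraints with the same sources.

The results concern initial data. They do not construct solutions of WDW, and they do not
assert that the classical evolution of the ensemble follows the quantum evolution. We also
leave open the borderline case $\min Q=0$ of Theorem \ref{B}, and the least number that can
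replace twelve there.

\begin{thebibliography}{99}

\bibitem{bf} R. Bartnik and G. Fodor, On the restricted validity of the thin sandwich
conjecture, Phys. Rev. D 48 (1993), 3596--3599.

\bibitem{be} M. Berger and D. Ebin, Some decompositions of the space of symmetric tensors on
a Riemannian manifold, J. Differential Geom. 3 (1969), 379--392.

\bibitem{br} A. Budiyono and D. Rohrlich, Quantum mechanics as classical statistical
mechanics with an ontic extension and an epistemic restriction, Nature Commun. 8 (2017),
1306; arXiv:1711.01547.

\bibitem{bu} G. Burnett, The high-frequency limit in general relativity, J. Math. Phys. 30
(1989), 90--96.

\bibitem{ca} R. Carroll, Remarks on the WDW equation, arXiv preprint, December 2005.

\bibitem{cg} Y. Choquet-Bruhat and R. Geroch, Global aspects of the Cauchy problem in general
relativity, Comm. Math. Phys. 14 (1969), 329--335.

\bibitem{cds} S. Conti, C. De Lellis and L. Sz\'ekelyhidi, $h$-principle and rigidity for
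$C^{1,\alpha}$ isometric embeddings, in Nonlinear Partial Differential Equations, Abel Symp.
7, Springer, 2012, 83--116.

\bibitem{ds} C. De Lellis and L. Sz\'ekelyhidi, Dissipative continuous Euler flows, Invent.
Math. 193 (2013), 377--407.

\bibitem{fe} J. Feldman, Nonexistence of quasi-invariant measures on infinite-dimensional
linear spaces, Proc. Amer. Math. Soc. 17 (1966), 142--146.

\bibitem{gm} M. Giaquinta and L. Martinazzi, An Introduction to the Regularity Theory for
Elliptic Systems, Harmonic Maps and Minimal Graphs, 2nd ed., Edizioni della Normale, 2012.

\bibitem{gr} M. Gromov, Partial Differential Relations, Springer, 1986.

\bibitem{ha} M. Hall, Exact uncertainty approach in quantum mechanics and quantum gravity,
gr-qc/0408098.

\bibitem{hkr} M. Hall, K. Kumar and M. Reginatto, Bosonic field equations from an exact
uncertainty principle, J. Phys. A 36 (2003), 9779--9794; hep-th/0307259.

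\bibitem{hr} M. Hall and M. Reginatto, Schr\"odinger equation from an exact uncertainty
principle, J. Phys. A 35 (2002), 3289--3303; quant-ph/0102069.

\bibitem{hb} M. Hall and M. Reginatto, Ensembles on Configuration Space, Springer, 2016.

\bibitem{ke} A. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{ku} N. Kuiper, On $C^1$-isometric imbeddings I, II, Indag. Math. 17 (1955),
545--556, 683--689.

\bibitem{ms} J. Milnor and J. Stasheff, Characteristic Classes, Princeton Univ. Press, 1974.

\bibitem{na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.

\bibitem{ps} N. Pinto-Neto and E. Santini, Must quantum spacetimes be Euclidean?, Phys. Rev.
D 59 (1999), 123517; gr-qc/9811067.

\bibitem{ss} A. Shojai and F. Shojai, Constraints algebra and equations of motion in Bohmian
interpretation of quantum gravity, gr-qc/0311076.

\bibitem{to} A. Touati, High-frequency solutions to the constraint equations,
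arXiv:2206.13062.

\bibitem{ya} J. M. Yang, Quantizing gravitational fields with an entropy-corrected action
principle, arXiv:2605.05239.

\end{thebibliography}

\end{document}
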